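\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\dd{{\mathrm d}}
\newcommand\pl{\partial}
\newcommand\sm{\sigma}
\newcommand\ld{\lambda}
\newcommand\kp{\kappa}
\newcommand\ta{\theta}
\newcommand\vep{\varepsilon}
\newcommand\Sm{\Sigma}
\newcommand\Gm{\Gamma}
\newcommand\CR{\mathcal{R}}
\newcommand\BR{\mathbb{R}}
\newcommand\BCP{\mathbb{CP}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\be{\mathbf{e}}
\newcommand\bn{\mathbf{n}}
\newcommand\heat{\Big(\frac{\dd}{\dd t}-\Delta\Big)}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Mean Curvature Flow of Area-Decreasing Maps]{A Short Proof of Convergence for the Mean Curvature Flow of Area-Decreasing Maps}
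\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai, Tsui and Wang proved that, under either a sectional or a Ricci curvature condition, the mean curvature flow deforms the graph of an area-decreasing map into the graph of a constant map. A short proof of both theorems is given here. It rests on one differential inequality, which involves only the two largest singular values. In Euclidean space this inequality holds for an open set of orthogonal splittings at once, and together with the weak Harnack inequality for linear equations this rules out singularities. No monotonicity formula, $\vep$-regularity theorem, or evolution equation for the second fundamental form is needed.
\end{abstract}

\maketitle

\section{Introduction}

The model for the results discussed here is a theorem of Tsui and Wang \cite{TW04}, along with its topological consequence.

\begin{thm}
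If $f:S^n\to S^m$ is an area-decreasing map between unit spheres and $n,m\geq2$, then the mean curvature flow deforms the graph of $f$, through smooth graphs, into the graph of a constant map.
\end{thm}

\begin{cor}
Every such map is null-homotopic.
\end{cor}

Gromov \cite{Gr96} had reached the latter conclusion for maps that contract areas by a sufficiently small factor. The theorem was extended to variable curvature in \cite{LL11, SS14, ASS22}, and then by Tsai, Tsui and Wang \cite{TTW23}, whose hypotheses cover the complex projective spaces. Their proof has three parts. They compute the evolution of the logarithmic determinant of a tensor $S^{[2]}$ built from all pairs of singular values. They exclude singularities by the method of \cite{W02}, which uses Huisken's monotonicity formula \cite{Hu90} and White's regularity theorem \cite{Wh05}. Finally, they obtain the decay of the second fundamental form by the method of \cite{LL11}. Lee, Tam and Wan \cite{LTW23} later preserved the area-decreasing condition by following only the least eigenvalue of $S^{[2]}$, but their proof of long-time existence still goes through the determinant, the monotonicity formula and White's theorem. We show that the least eigenvalue is enough for the whole proof.

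Let $(\Sm_1,g_1)$ and $(\Sm_2,g_2)$ be closed, connected Riemannian manifolds of dimensions $n\geq m\geq2$. For a smooth map $f:\Sm_1\to\Sm_2$, write $\ld_1\geq\cdots\geq\ld_n\geq0$ for the singular values of $\dd f$. The map is \emph{area-decreasing} if $\ld_1\ld_2<1$ everywhere. The only quantity we follow along the flow is
\begin{align} \label{def_w}
w = \frac{(1+\ld_1^2)(1+\ld_2^2)}{1-\ld_1^2\ld_2^2}-1 \geq \ld_1^2 ~.
\end{align}

In the two main theorems, $\kp_1$ and $\kp_2$ are the sectional curvatures of $\Sm_1$ and $\Sm_2$. Inequalities involving them are required for all choices of tangent planes, and the extrema of the Ricci curvatures are taken over unit vectors.

\begin{thm} \label{thm_sec}
Assume that
\[ \kp_1\geq1 \quad\text{and}\quad \kp_2\leq\frac{2n-m-1}{m-1} ~. \]
If $f:\Sm_1\to\Sm_2$ is area-decreasing, then the mean curvature flow of its graph in $\Sm_1\times\Sm_2$ is defined for all $t\geq0$ and consists of graphs of area-decreasing maps $f_t$. As $t\to\infty$, the maps $f_t$ tend to a constant map, exponentially fast in every $C^k$ norm.
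\end{thm}

\begin{thm} \label{thm_Ric}
The conclusion of Theorem \ref{thm_sec} also holds if the curvature assumption is replaced by
\[ \kp_1+\kp_2>0 \quad\text{and}\quad \min\Ric_1+(n-m)\min\kp_1\geq\max\Ric_2 ~. \]
\end{thm}

These statements contain \cite[Theorems 1.3 and 1.4]{TTW23}. There, the first theorem assumes a strict bound on $\kp_2$. The second assumes $\kp_1+\kp_2>0$ and $\min\Ric_1\geq\max\Ric_2$, with $\kp_1\geq0$ if $n>m$. The slightly weaker hypotheses above come from \cite[Theorem 1.1]{LTW23}, and cost no extra work. They give the following homotopic criteria, in which spheres have radius one and $\BCP^k$ carries the Fubini--Study metric of holomorphic sectional curvature $4$.

\begin{cor} \label{cor_htpy}
A smooth map $f$ is null-homotopic in each of the following cases:
\begin{enumerate}
\item $f:S^n\to S^m$ with $n\geq m\geq2$, and $\ld_1\ld_2<\frac{2n-m-1}{m-1}$ everywhere;
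\item $f:\BCP^k\to\BCP^\ell$ with $k\geq\ell\geq1$, and $\ld_1\ld_2<1$ everywhere;
\item $f:S^{2k+1}\to\BCP^k$ with $k\geq1$, and $\ld_1\ld_2<\frac{2k+1}{2k+2}$ everywhere.
\end{enumerate}
\end{cor}

The simplification lies in the treatment of singularities. A blow-up produces an ancient graphical flow in $\BR^{n+m}$, where no splitting is preferred. Each $n$-plane $Q$ over which this flow is uniformly area-decreasing has its own function $w_Q$, and all of these are subsolutions of the same linear equation. The weak Harnack inequality forces them to attain their suprema at one and the same limiting tangent plane $P$. Tilting $Q$ towards $P$ therefore lowers $\sup w_Q$. For the best $Q$ the supremum must then be zero, which means that the flow is a plane.

Section \ref{sec_pre} fixes notation and states the two linear estimates that we use. Section \ref{sec_w} derives the inequality for $w$ and the Liouville theorem just described. Theorems \ref{thm_sec} and \ref{thm_Ric} are proved together in section \ref{sec_main}, and Corollary \ref{cor_htpy} in section \ref{sec_cor}. Section \ref{sec_comments} records what is borrowed from earlier work.

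\section{Preliminaries} \label{sec_pre}

On a Riemannian product $\Sm_1\times\Sm_2$, compact or not, the tensor $S=g_1\oplus(-g_2)$ is parallel. For a tangent $n$-plane $P$, let $S_1\leq\cdots\leq S_n$ be the eigenvalues of $S|_P$ with respect to the product metric. They lie in $[-1,1]$. Put
\begin{align} \label{def_sm}
\sm(P)=S_1+S_2=\min\big\{S(\be,\be)+S(\be',\be') : \be,\be'\in P\text{ orthonormal}\big\} ~.
\end{align}
If $\sm(P)>0$, then $S_1>-1$. In that case $P$ contains no nonzero vector tangent to $\Sm_2$, so it is the graph of a linear map.

Suppose that $P$ is the graph of a linear map, and write its singular values as $\ld_i=\tan\ta_i$ with $\frac\pi2>\ta_1\geq\cdots\geq\ta_n\geq0$. The singular value decomposition provides orthonormal bases $\{\bu_i\}_{i=1}^n$ and $\{\bv_\ell\}_{\ell=1}^m$ of the two factors such that
\begin{align} \label{basis}
\be_i=\cos\ta_i\,\bu_i+\sin\ta_i\,\bv_i \quad(i\leq n) ~,\qquad
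\bn_\ell=-\sin\ta_\ell\,\bu_\ell+\cos\ta_\ell\,\bv_\ell \quad(\ell\leq m)
\end{align}
are orthonormal bases of $P$ and $P^\perp$. Here $\ta_i=0$ and $\be_i=\bu_i$ for $i>m$. Then $S_i=\cos2\ta_i$, and with $C_i=\sin2\ta_i$,
\begin{align} \label{SVD}
S(\be_i,\be_j)=S_i\delta_{ij} ~,\qquad S(\be_i,\bn_\ell)=-C_i\delta_{i\ell} ~,\qquad S(\bn_k,\bn_\ell)=-S_\ell\delta_{k\ell} ~.
\end{align}
Since $S_i=(1-\ld_i^2)/(1+\ld_i^2)$, the condition $\ld_1\ld_2<1$ is equivalent to $\sm>0$, and the quantity \eqref{def_w} is
\[ w=\frac2\sm-1 ~. \]

The graphs of maps $f_t$ move by mean curvature if
\begin{align} \label{flow}
\pl_tf=g^{ij}\,\nabla\dd f(\pl_i,\pl_j) ~,\qquad\text{where } g=g_1+f^*g_2 ~.
\end{align}
Indeed, the second fundamental form $A$ of the graph is the normal part of $(0,\nabla\dd f)$, so the normal part of $(0,\pl_tf)$ is then the mean curvature vector $H$. In local coordinates, \eqref{flow} takes the form
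\begin{align} \label{flow_loc}
\pl_tf^\alpha=g^{ij}(x,f,Df)\,\pl_i\pl_jf^\alpha+b^\alpha(x,f,Df) ~,
\end{align}
with smooth coefficients determined by the metrics. This system is strictly parabolic, so on closed manifolds it has a unique smooth solution for a short time. By uniqueness of the mean curvature flow, it suffices to prove the main theorems for \eqref{flow}.

We write $\frac{\dd}{\dd t}$ for the time derivative along the normal motion, and $\Delta$ for the Laplacian of the induced metric. Let $L$ be a linear parabolic operator. A continuous function $u$ satisfies $Lu\leq\psi$ \emph{in the barrier sense} if near each point there is a smooth $\tilde u\leq u$ such that $\tilde u=u$ and $L\tilde u\leq\psi$ at that point. The inequality $Lu\geq0$ means $L(-u)\leq0$. A test function touching $u$ from above also touches $\tilde u$ from above, so an inequality in the barrier sense holds in the viscosity sense.

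Two estimates for scalar linear equations will be used. The first is the interior Schauder estimate \cite[Chapter IV]{LSU68}. Consider a uniformly parabolic equation whose coefficients and right-hand side are bounded in the parabolic H\"older space $C^{k+1/2}$. The estimate bounds a solution in $C^{k+2+1/2}$ on smaller cylinders, in terms of these data and its supremum. It has the following standard consequence.

\begin{lem} \label{lem_Schauder}
Let $f$ be a smooth solution of \eqref{flow_loc} on $B_{2r}\times(-4r^2,0]$ with $|f|+|Df|+|D^2f|\leq\Lambda$. Then each derivative of $f$ is bounded on $B_r\times(-r^2,0]$ in terms of $r$, $\Lambda$, and bounds for the two metrics, their inverses and their derivatives in the given coordinates.
\end{lem}

\begin{proof}
The equation bounds $\pl_tf$. A spatial difference quotient of $f$ with step $h$ is within $O(h)$ of the corresponding derivative, and it changes by $O(|t-t'|/h)$ between times $t$ and $t'$. Taking $h=|t-t'|^{1/2}$ shows that, in the interior, $Df$ is $\frac12$-H\"older in $t$ as well as Lipschitz in $x$. Hence each $f^\alpha$ solves a scalar linear equation with H\"older data. Apply the Schauder estimate for $k=0,1,2,\ldots$ in turn.
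\end{proof}

The second is the weak Harnack inequality of Krylov and Safonov \cite{KS80}. For viscosity supersolutions see \cite{Wa92, IS13}. We normalize the cylinders as in \cite[Theorem 3.1]{KST19}:
\[ J_r^-=(-r,r)^n\times(-10r^2,-\tfrac{19}2r^2] ~,\qquad J_r^+=(-r,r)^n\times(-r^2,0] ~. \]

\begin{thm} \label{thm_Harnack}
Let $(a^{ij})$ be a continuous symmetric matrix function on $\BR^n\times(-\infty,0]$ with eigenvalues in $[\Lambda^{-1},1]$. There are $\vep,c_0>0$, depending only on $n$ and $\Lambda$, such that every continuous $u\geq0$ with $\pl_tu-a^{ij}\pl_i\pl_ju\geq0$ in the viscosity sense satisfies
\[ \Big(\frac1{|J_r^-|}\int_{J_r^-}u^\vep\,\dd x\,\dd t\Big)^{1/\vep}\leq c_0\inf_{J_r^+}u \qquad\text{for all }r>0 ~. \]
\end{thm}

\section{The Evolution Equation of $w$} \label{sec_w}

Let $\Gm_t$ be a mean curvature flow of $n$-dimensional submanifolds of $\Sm_1\times\Sm_2$. The computation below is local and needs no compactness. Fix a point $p\in\Gm_{t_0}$ at which $\sm>0$, and choose the bases \eqref{basis} there. Extend $\{\be_i\}$ to an orthonormal tangent frame, first by parallel transport along the geodesics of $\Gm_{t_0}$ issuing from $p$, and then in time by the linear ODE $(\bar\nabla_t\be_i)^\top=0$. Here $\bar\nabla$ is the ambient connection.

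Set $S_{ii}=S(\be_i,\be_i)$, a smooth function near $(p,t_0)$. At $(p,t_0)$, set $h_{\ell ki}=\ip{A(\be_k,\be_i)}{\bn_\ell}$ and
\begin{align} \label{def_R}
\CR_i=\sum_{k\neq i}\big(\cos^2\ta_k\,\kp_1(i,k)-\sin^2\ta_k\,\kp_2(i,k)\big) \qquad(i=1,2) ~.
\end{align}
In this sum, $\kp_1(i,k)$ and $\kp_2(i,k)$ are the sectional curvatures of $\bu_i\wedge\bu_k$ and $\bv_i\wedge\bv_k$, and the second term is absent when $k>m$. The next formulas go back to \cite{TW04}; we include the derivation.

\begin{lem} \label{lem_Sii}
For $i=1,2$, at the point $(p,t_0)$,
\[ \nabla_kS_{ii}=-2C_ih_{iki} \quad\text{and}\quad \heat S_{ii}=2\sum_{k,\ell}(S_i+S_\ell)h_{\ell ki}^2+C_i^2\CR_i ~. \]
\end{lem}

\begin{proof}
The choice of frame gives, at $(p,t_0)$,
\begin{gather*}
\bar\nabla_k\be_i=\sum_\ell h_{\ell ki}\bn_\ell ~,\qquad \bar\nabla_t\be_i=\nabla_i^\perp H ~,\\
\bar\Delta\be_i=\sum_k(\nabla_kA)(\be_k,\be_i)-\sum_{j,k,\ell}h_{\ell ki}h_{\ell kj}\be_j ~.
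\end{gather*}
Since $S$ is parallel, the first of these and \eqref{SVD} yield the gradient formula. By the Codazzi equation,
\[ (\bar\nabla_t-\bar\Delta)\be_i=\sum_{j,k,\ell}h_{\ell ki}h_{\ell kj}\be_j+\sum_k\big(R(\be_i,\be_k)\be_k\big)^\perp ~, \]
where $R$ is the curvature tensor of the product. By \eqref{basis},
\[ \sum_k\ip{R(\be_i,\be_k)\be_k}{\bn_i}=-\sin\ta_i\cos\ta_i\,\CR_i=-\tfrac12C_i\CR_i ~. \]
Now substitute into
\[ \heat S_{ii}=2S\big((\bar\nabla_t-\bar\Delta)\be_i,\be_i\big)-2\sum_kS(\bar\nabla_k\be_i,\bar\nabla_k\be_i) \]
and use \eqref{SVD}.
\end{proof}

\begin{thm} \label{thm_w}
Wherever $\sm>0$, the following holds in the barrier sense:
\begin{align} \label{evol_w}
\heat w\leq-\frac{2\CR}{\sm^2} ~,\qquad\text{where }\CR=C_1^2\CR_1+C_2^2\CR_2 ~.
\end{align}
\end{thm}

\begin{proof}
Let $\phi=S_{11}+S_{22}$. By \eqref{def_sm}, $\phi\geq\sm>0$ near $(p,t_0)$, and $\phi=\sm$ at that point. Thus $\tilde w=2/\phi-1$ touches $w$ from below. We compute at $(p,t_0)$, with $a_k=h_{1k1}$ and $b_k=h_{2k2}$. Because $S_i+S_\ell\geq\sm>0$ for $\ell\neq i$, Lemma \ref{lem_Sii} gives
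\[ \heat\phi\geq4\sum_k(S_1a_k^2+S_2b_k^2)+\CR ~,\qquad |\nabla\phi|^2=4\sum_k(C_1a_k+C_2b_k)^2 ~. \]
Since $C_i^2=1-S_i^2$, all real numbers $a,b$ satisfy
\begin{align} \label{square}
2\sm(S_1a^2+S_2b^2)+(C_1a+C_2b)^2=\sm^2(a^2+b^2)+(C_2a+C_1b)^2\geq0 ~.
\end{align}
Hence $(\frac{\dd}{\dd t}-\Delta)\phi\geq\CR-|\nabla\phi|^2/(2\sm)$, and
\[ \heat\tilde w=-\frac2{\sm^2}\heat\phi-\frac{4|\nabla\phi|^2}{\sm^3}\leq-\frac{2\CR}{\sm^2} ~. \qedhere \]
\end{proof}

\subsection{A Liouville Theorem}

In Euclidean space $\CR=0$, and Theorem \ref{thm_w} applies to any orthogonal splitting. This freedom is what we now exploit.

\begin{thm} \label{thm_Liouville}
Let $f:\BR^n\times(-\infty,0]\to\BR^m$ be a smooth solution of \eqref{flow} with $\inf\sm>0$. Then $Df$ is constant.
\end{thm}

\begin{proof}
Let $G$ be the Grassmannian of $n$-planes in $\BR^{n+m}$. Let $\gamma(x,t)\in G$ be the tangent plane of the graph of $f_t$ over $x$, and let $K\subset G$ be the closure of the image of $\gamma$. For $Q\in G$, denote by $\sm_Q$ and $w_Q=2/\sm_Q-1$ the functions associated with the splitting $\BR^{n+m}=Q\times Q^\perp$. The function
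\[ M(Q)=\min_K\sm_Q \]
is continuous on $G$. The open set $U=\{M>0\}$ contains $\BR^n\times\{0\}$ by assumption.

\smallskip
\emph{Step 1. There is a single plane $P\in K$ such that $M(Q)=\sm_Q(P)$ for all $Q\in U$.}

Push the normalized Lebesgue measure of $J_r^-$ forward by $\gamma$ to get a probability measure $\mu_r$ on the compact set $K$. Along some sequence $r\to\infty$, these measures converge weakly to a probability measure $\mu$. Let $P$ be any point of its support.

The coordinate functions satisfy $(\frac{\dd}{\dd t}-\Delta)x^i=0$ and $\ip{\nabla x^i}{\nabla x^j}=g^{ij}$. By the chain rule,
\[ \frac{\dd}{\dd t}-\Delta=\pl_t-g^{ij}\pl_i\pl_j \]
on functions of $(x,t)$. This operator is uniformly parabolic, because $Df$ is bounded by \eqref{def_w}.

Given $Q\in U$, consider the continuous function $\psi=\max_Kw_Q-w_Q\geq0$ on $K$. The function $\psi\circ\gamma$ has infimum zero. It is a supersolution of the operator above, by Theorem \ref{thm_w} for the product $Q\times Q^\perp$. The cylinders $J_r^+$ exhaust $\BR^n\times(-\infty,0]$, so Theorem \ref{thm_Harnack} gives
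\[ \int_K\psi^\vep\,\dd\mu_r\leq\Big(c_0\inf_{J_r^+}\psi\circ\gamma\Big)^\vep\longrightarrow0 \qquad\text{as }r\to\infty ~. \]
Therefore $\int_K\psi^\vep\,\dd\mu=0$, and $\psi(P)=0$. This says that $\sm_Q(P)=M(Q)$.

\smallskip
\emph{Step 2. If $Q$ is a maximum point of $M$ on $G$, then $K=\{Q\}$.}

Such a $Q$ exists by compactness, and it lies in $U$. So $P$ is a graph over $Q$, and has a basis \eqref{basis} with $\bu_i\in Q$ and $\bv_i\in Q^\perp$. Let $Q_s$ be the image of $Q$ under the rotation by the angle $s\ta_i$ in each of the mutually orthogonal planes $\bu_i\wedge\bv_i$, $i\leq m$. Relative to $Q_s$, the plane $P$ has angles $(1-s)\ta_i$. For small $s\geq0$ we have $Q_s\in U$, and Step 1 gives
\[ M(Q_s)=\sm_{Q_s}(P)=\cos\big(2(1-s)\ta_1\big)+\cos\big(2(1-s)\ta_2\big) ~. \]
If $\ta_1>0$, this is strictly increasing in $s$, contrary to the choice of $Q$. Hence $\ta_1=\ta_2=0$ and $M(Q)=2$, that is, $w_Q=0$ on $K$. By \eqref{def_w}, every plane in $K$ is the graph of the zero map over $Q$. Thus $\gamma$ is constant.
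\end{proof}

\section{Proof of Main Theorems} \label{sec_main}

Assume the hypotheses of either Theorem \ref{thm_sec} or Theorem \ref{thm_Ric}. Let $f_t$, $0\leq t<T\leq\infty$, be the maximal smooth solution of \eqref{flow} with $f_0=f$.

\subsection{The Curvature Term} \label{sec_curv}

We claim that there is a constant $c>0$ such that, wherever $\sm>0$,
\begin{align} \label{decay_ineq}
\heat w\leq-cw
\end{align}
in the barrier sense. Write $\kp^\pm=\frac12(\kp_1\pm\kp_2)$. Since $\cos^2\ta_k=\frac12(1+S_k)$ and $\sin^2\ta_k=\frac12(1-S_k)$, and $\ta_k=0$ for $k>m$, the sum \eqref{def_R} equals
\begin{align} \label{split}
\CR_i=\Big[\sum_{k\leq m,\,k\neq i}\kp^-(i,k)+\sum_{k>m}\kp_1(i,k)\Big]+\sum_{k\leq m,\,k\neq i}S_k\,\kp^+(i,k) ~.
\end{align}

In the case of Theorem \ref{thm_Ric}, compactness gives $\kp^+\geq c>0$. Twice the bracket is
\[ \Ric_1(\bu_i,\bu_i)-\Ric_2(\bv_i,\bv_i)+\sum_{k>m}\kp_1(i,k)\geq0 ~. \]
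In the case of Theorem \ref{thm_sec}, first replace $\kp_1$ by $1$ and $\kp_2$ by $\tau=\frac{2n-m-1}{m-1}$. By \eqref{def_R}, this can only lower $\CR_i$. The bracket becomes $\frac12(m-1)(1-\tau)+n-m=0$, and $\kp^+$ becomes the constant $c=\frac12(1+\tau)$.

In both cases we may discard the bracket. We may also discard the terms with $k\geq3$ in the last sum of \eqref{split}, because $S_k\geq S_2\geq\sm/2>0$. What remains is
\[ \CR\geq\kp^+(1,2)\,(C_1^2S_2+C_2^2S_1)=\kp^+(1,2)\,\sm\,(1-S_1S_2) ~. \]
As $S_1S_2\leq\sm^2/4\leq\sm/2$, we get $\CR\geq c\,\sm(1-\sm/2)=\frac c2\sm^2w$. Now \eqref{evol_w} yields \eqref{decay_ineq}.

\subsection{Preservation of the Area-Decreasing Condition}

Let $w_0$ be the maximum of $w$ at $t=0$. Suppose that $\sm>0$ on $\Sm_1\times[0,t_1]$, and let $\delta>0$. The function $e^{ct}w-\delta t$ cannot attain its maximum over this set at a positive time. Otherwise $e^{ct}\tilde w-\delta t$, with $\tilde w$ the barrier at that point, would have a local maximum there, while $(\frac{\dd}{\dd t}-\Delta)(e^{ct}\tilde w-\delta t)\leq-\delta$. Letting $\delta\to0$, we find
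\begin{align} \label{decay}
\ld_1^2\leq w\leq w_0e^{-ct} \qquad\text{and hence}\qquad \sm\geq\frac2{1+w_0} ~.
\end{align}
In particular there is no first time at which $\sm$ reaches zero, and \eqref{decay} holds on all of $[0,T)$.

\subsection{Long-Time Existence}

We show that $|\nabla\dd f|$ is bounded on $\Sm_1\times[0,T)$, whether or not $T$ is finite. If not, there are points $p_j$ and times $t_j\to T$ with
\[ N_j:=|\nabla\dd f|(p_j,t_j)=\max_{\Sm_1\times[0,t_j]}|\nabla\dd f|\longrightarrow\infty ~. \]
Multiply both metrics by $N_j^2$, and use the time variable $s=N_j^2(t-t_j)$. This preserves \eqref{flow} and the singular values. For $-N_j^2t_j\leq s\leq0$, the rescaled solutions satisfy $|\nabla\dd f|\leq1$, with equality at $(p_j,0)$. They also have uniformly bounded $\dd f$ and $\pl_sf$, by \eqref{decay} and \eqref{flow}.

Take normal coordinates for the rescaled metrics, centered at $p_j$ and $f_{t_j}(p_j)$. In these coordinates the metrics converge smoothly on compact sets to the Euclidean ones. By the preceding bounds, on each compact subset of $\BR^n\times(-\infty,0]$ the rescaled maps are defined for large $j$, and $|f|+|Df|+|D^2f|$ is bounded independently of $j$. By Lemma \ref{lem_Schauder}, a subsequence converges smoothly on compact sets to a solution $\hat f:\BR^n\times(-\infty,0]\to\BR^m$ of \eqref{flow}. The limit has $\sm\geq2/(1+w_0)$ and $|D^2\hat f|(0,0)=1$. This contradicts Theorem \ref{thm_Liouville}.

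Thus $\dd f$, $\nabla\dd f$ and $\pl_tf$ are bounded on $\Sm_1\times[0,T)$. Lemma \ref{lem_Schauder}, applied in charts of a fixed small size, then bounds every derivative of $f$ uniformly in time. If $T$ were finite, $f_t$ would converge smoothly as $t\to T$, and the solution could be continued. Hence $T=\infty$.

\subsection{Smooth Convergence to a Constant Map}

Let $\xi$ be an $f_t^*T\Sm_2$-valued tensor on $(\Sm_1,g_1)$, and let $X$ be a unit vector. Taylor's formula along the geodesic with initial velocity $X$ gives, in supremum norms,
\[ |\nabla_X\xi|\leq\frac2h\|\xi\|+\frac h2\|\nabla^2\xi\| \qquad\text{for every }h>0 ~. \]
Therefore $\|\nabla\xi\|^2\leq4n\|\xi\|\,\|\nabla^2\xi\|$. Each $\|\nabla^k\dd f_t\|$ is bounded in $t$, and $\|\dd f_t\|$ decays exponentially by \eqref{decay}. By induction on $k$, each $\|\nabla^k\dd f_t\|$ decays exponentially.

By \eqref{flow}, so does $\|\pl_tf\|$. Hence $f_t$ converges uniformly, at an exponential rate. The limit is constant, since $\|\dd f_t\|\to0$ and $\Sm_1$ is connected. The decay of the derivatives makes the convergence exponential in every $C^k$ norm. Theorems \ref{thm_sec} and \ref{thm_Ric} are proved. \qed

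\section{Implications} \label{sec_cor}

As in \cite[section 5]{TTW23}, the homotopic criteria follow by dilating the target.

\begin{proof}[Proof of Corollary \ref{cor_htpy}]
Let $\beta$ be the stated bound on $\ld_1\ld_2$. Replacing $g_2$ by $\beta^{-1}g_2$ makes $f$ area-decreasing, and multiplies $\kp_2$ and $\max\Ric_2$ by $\beta$. In case (1), Theorem \ref{thm_sec} applies. The space $\BCP^k$ has positive sectional curvature and Einstein constant $2k+2$, so Theorem \ref{thm_Ric} applies in case (2). It applies in case (3) as well, because
\[ \min\Ric_1+(n-m)\min\kp_1=2k+1=\beta\,(2k+2) ~. \]
In each case the flow is a homotopy from $f$ to a constant map.
\end{proof}

Cases (1) and (2) are \cite[Corollaries 5.1 and 1.5]{TTW23}. Case (3) contains \cite[Corollary 1.6]{TTW23}, where the bound is $\frac{2k}{2k+1}$. For $k\geq2$ it can also be deduced from \cite[Theorem 1.1]{LTW23}.

\section{Comments on Earlier Results and Methods} \label{sec_comments}

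The pointwise computations above are extracted from earlier work. The tensor $S$, Lemma \ref{lem_Sii}, and the use of $S_1+S_2$ in the maximum principle appear in \cite{TW04}. Lee, Tam and Wan \cite{LTW23} use this least eigenvalue under the present curvature hypotheses, and theirs is the closest precedent for section \ref{sec_curv}. The identity \eqref{square} occurs in the proof of \cite[Lemma 3.1]{TTW23}, and the decomposition \eqref{split} follows \cite[section 4.2]{TTW23}. Since only one pair of singular values appears here, the regrouping over triples of indices in that section is unnecessary.

The difference is in the regularity and convergence. The earlier proofs need a function whose evolution equation contains a positive multiple of $|A|^2$, to be integrated against the backward heat kernel after an isometric embedding into Euclidean space. This function is the logarithm of the Jacobian of the projection to $\Sm_1$ in \cite{TW04}, and $\log\det S^{[2]}$ in \cite{TTW23, LTW23}. Theorem \ref{thm_Liouville} needs no such term. Moreover, it gives a bound that is uniform in time, so convergence is a matter of interpolation.

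Combining a Harnack inequality with a change of center, so as to shrink the image of a map, is a classical idea for elliptic systems. See Hildebrandt, Jost and Widman \cite{HJW80} and Caffarelli \cite{Ca82}, and the Gauss image shrinking argument of Jost, Xin and Yang \cite{JXY13}. The proof of Theorem \ref{thm_Liouville} applies this idea to the functions $w_Q$, with the choice of an optimal $Q$ in place of an iteration. For time-independent solutions, that theorem is the Bernstein theorem of Wang \cite{W03}. Related results for ancient solutions under a bound on the slope are in \cite{QX23}.

The linear estimates of section \ref{sec_pre} cannot by themselves turn a gradient bound into regularity: the cone of Lawson and Osserman \cite{LO77} is a minimal Lipschitz graph that is not $C^1$. The area-decreasing condition enters through the family of subsolutions $w_Q$.

\end{document}
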